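\documentclass[11pt, reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\Cstarred}{\mathrm{C}^*_{\mathrm r}}
\newcommand{\fc}{\mathrm{fc}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Finite conjugacy classes and $\Cstar$-norms on group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alekseev and Kyed on group rings with more than one $\Cstar$-norm. The strong Atiyah conjecture, on which the original argument rests, is replaced by the triangle inequality. The proof applies to every group in which some element of infinite order has finitely many conjugates.
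\end{abstract}

\maketitle

\section{Introduction}
Every faithful $*$-representation of the complex group ring $\CC\Gamma$ of a discrete group $\Gamma$ defines a $\Cstar$-norm, and whether these norms all agree depends on the group in a subtle way. Grigorchuk, Musat and R{\o}rdam noted that they agree when $\Gamma$ is locally finite, and asked whether there are other examples \cite[Proposition 6.7 and Question 6.8]{GMR}. There are: Ozawa found that the lamplighter group is one (see the account in \cite{Sca}, which refers to \cite{Ale}), and Scarparo \cite{Sca} constructed torsion free ones. In the opposite direction, Alekseev and Kyed proved the following result \cite[Theorem A]{AK}, and the purpose of this note is to simplify its proof.

\begin{theoremletter}[see Corollary \ref{cor:classes}]\label{thm:A}
The ring $\CC\Gamma$ carries more than one $\Cstar$-norm whenever the countable group $\Gamma$ satisfies one of these conditions:
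\begin{itemize}
\item[(i)] $\Gamma$ is infinite and has polynomial growth.
\item[(ii)] $\Gamma$ is torsion free and elementary amenable, and some element other than the identity has a finite conjugacy class.
\item[(iii)] The centre of $\Gamma$ contains an element of infinite order.
\end{itemize}
\end{theoremletter}

The only earlier proof of (i) and (ii) known to us is that of \cite{AK}. It finds central projections of small trace in a group von Neumann algebra, adjusts them so that their complements annihilate an element of the reduced $\Cstar$-algebra, and handles finite extensions by passing to matrices. The resulting representation is faithful on $\CC\Gamma$ because of Linnell's theorem on the strong Atiyah conjecture. Part (iii) has a separate, elementary proof \cite[Proposition 2.4]{AK}, in which the regular representation is restricted to the spectral subspace of the central element for an arc of the circle. That device comes from the case $\Gamma=\ZZ$ (see \cite{GMR}), and Caspers and Skalski \cite{CS} have adapted it to quantum groups.

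We show that the arc construction can be made to prove all three parts at once. In each case $\Gamma$ has an element $g$ of infinite order whose conjugacy class $C$ is finite. If $g$ acts on $\ell^2(\Gamma)$ \emph{from the right}, its spectral subspaces are invariant under the left regular representation whether or not $g$ is central. The subrepresentation belonging to an arc, which is induced from $\langle g\rangle$, is faithful on $\CC\Gamma$ for the same reason as in \cite[Proposition 2.4]{AK}. The key point is that the central element $\sum_{h\in C}(1+h)$ may also be moved to the right, where the triangle inequality shows that its norm has dropped from $2|C|$ to at most $2|C|-1$.

Thus Theorem \ref{thm:A} requires no case of the Atiyah conjecture, no dimension theory and no structure theory of von Neumann algebras. As in \cite{AK}, Gromov's theorem is used in (i), and only to pass from polynomial growth to virtual nilpotence. We also recover the more general statements \cite[Theorem 3.6 and Corollary 3.7]{AK}, with the Atiyah conjecture removed from their hypotheses.

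\section{Basic results on finite conjugacy classes}
Groups are discrete and countable, and groups of polynomial growth are finitely generated by definition. We regard $\CC\Gamma$ as a dense subspace of $\ell^2(\Gamma)$. Left and right multiplication by $a\in\CC\Gamma$ extend to bounded operators $\xi\mapsto a\xi$ and $\xi\mapsto\xi a$ on $\ell^2(\Gamma)$, which are unitary when $a\in\Gamma$. The first of them is denoted by $\lambda(a)$, and $\|\lambda(a)\|$ is the reduced norm of $a$.

\begin{defi}[{\cite[Definition 2.1]{AK}}]
The ring $\CC\Gamma$ is \emph{$\Cstarred$-unique} if the reduced norm is minimal among its $\Cstar$-norms.
\end{defi}

A group ring which is not $\Cstarred$-unique has, in particular, more than one $\Cstar$-norm.

An element of $\Gamma$ has finitely many conjugates exactly when its centralizer has finite index. These elements form a subgroup $\Gamma_\fc$, the \emph{FC-centre}, and the description by centralizers shows that
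\begin{equation}\label{eq:finite-index}
\Lambda_\fc\leq\Gamma_\fc\quad\text{whenever $\Lambda\leq\Gamma$ has finite index.}
\end{equation}
The following lemma is classical; cf.~\cite{Neu}.

\begin{lem}\label{lem:fc}
A finitely generated subgroup $\Delta\leq\Gamma_\fc$ is virtually abelian. If it is infinite, it contains an element of infinite order.
\end{lem}
\begin{proof}
The centre of $\Delta$ is the intersection of the centralizers in $\Delta$ of finitely many generators. It therefore has finite index in $\Delta$, and so is finitely generated. If $\Delta$ is infinite, its centre is an infinite, finitely generated abelian group, and hence contains a copy of $\ZZ$.
\end{proof}

We will use the standard fact that a virtually abelian group $\Delta$ is amenable, so that there are unit vectors $\eta_j\in\ell^2(\Delta)$ with
\begin{equation}\label{eq:folner}
\lim_{j\to\infty}\|h\eta_j-\eta_j\|=0\quad\text{for all }h\in\Delta,
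\end{equation}
namely the normalized indicator functions of a F{\o}lner sequence \cite[\S2.6]{BO}.

\section{Class sums and $\Cstarred$-uniqueness}

\subsection{The norm estimate}
All the analysis needed for Theorem \ref{thm:A} is contained in the next proof.

\begin{thm}\label{thm:main}
If $\Gamma_\fc$ contains an element $g$ of infinite order, then $\CC\Gamma$ is not $\Cstarred$-unique.
\end{thm}
\begin{proof}
Choose a set $T\ni e$ of representatives for the left cosets of $\langle g\rangle$. Identify
\[
\ell^2(\Gamma)=\bigoplus_{t\in T}L^2(S^1)
\]
by sending $tg^k$ to the function $w\mapsto w^k$ in the summand indexed by $t$. Right multiplication by $g$ then becomes multiplication by $w$. Consider the arc $K=\{w\in S^1 : |1+w|\leq 1\}$ and the subspace
\[
H=\bigoplus_{t\in T}L^2(K).
\]
This is a spectral subspace of the unitary $\xi\mapsto\xi g$, which commutes with $\lambda(\Gamma)$. Hence $\lambda$ restricts to a $*$-representation $\pi$ of $\CC\Gamma$ on $H$.

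Write $a\in\CC\Gamma$ as a finite sum $\sum_t tf_t(g)$ with Laurent polynomials $f_t$. Applying $\pi(a)$ to the vector $1_K$ in the summand indexed by $e$ gives $(f_t1_K)_{t\in T}$. A non-zero Laurent polynomial has finitely many zeros, so this vector vanishes only if $a=0$. Thus $a\mapsto\|\pi(a)\|$ is a $\Cstar$-norm, and it is majorised by the reduced norm.

To separate the two norms, let $C$ be the conjugacy class of $g$, let $n=|C|$, and put
\[
z=\sum_{h\in C}(1+h).
\]
Since $z$ is central in $\CC\Gamma$, we have $z\xi=\xi z$ for all $\xi\in\ell^2(\Gamma)$ by continuity. For $\xi\in H$ the choice of $K$ gives $\|\xi(1+g)\|\leq\|\xi\|$, and therefore
\[
\|z\xi\|=\|\xi z\|\leq\|\xi(1+g)\|+\sum_{h\in C\setminus\{g\}}\|\xi(1+h)\|\leq(2n-1)\|\xi\|.
\]
On the other hand, $\Delta=\langle C\rangle$ is virtually abelian by Lemma \ref{lem:fc}, and the unit vectors $\eta_j\in\ell^2(\Delta)\subset\ell^2(\Gamma)$ from \eqref{eq:folner} satisfy $\|z\eta_j-2n\eta_j\|\to0$. Consequently
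\[
\|\pi(z)\|\leq 2n-1<2n\leq\|\lambda(z)\|.\qedhere
\]
\end{proof}

\begin{rem}
The lower bound on $\|\lambda(z)\|$ is the easy direction of Kesten's amenability criterion \cite{Kes}; the group $\Gamma$ itself need not be amenable. Neither assumption on $g$ can be omitted: locally finite abelian groups have a unique $\Cstar$-norm on their group rings \cite{GMR}, and so do the torsion free groups of \cite{Sca}.
\end{rem}

The corollary below contains both Theorem \ref{thm:A} and \cite[Corollary 3.7]{AK}. For parts (i) and (iv) we use the elementary fact that in a finitely generated nilpotent group, and more generally in a virtually polycyclic group, every subgroup is finitely generated \cite[Chapter 1]{Seg}.

\begin{cor}\label{cor:classes}
The ring $\CC\Gamma$ fails to be $\Cstarred$-unique in each of these cases:
\begin{itemize}
\item[(i)] $\Gamma$ is infinite and has polynomial growth.
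\item[(ii)] $\Gamma$ is torsion free and $\Gamma_\fc\neq\{e\}$.
\item[(iii)] The centre of $\Gamma$ contains an element of infinite order.
\item[(iv)] $\Gamma$ is virtually polycyclic and $\Gamma_\fc$ is infinite.
\end{itemize}
\end{cor}
\begin{proof}
Parts (ii) and (iii) are special cases of Theorem \ref{thm:main}. For the other two it suffices, by Lemma \ref{lem:fc}, to find an infinite, finitely generated subgroup of $\Gamma_\fc$. In case (iv) we take $\Gamma_\fc$ itself.

In case (i), Gromov's theorem \cite{Gro} states that $\Gamma$ has a nilpotent subgroup $N$ of finite index; this subgroup is infinite and finitely generated. Let $N_k$ be the last infinite term of the lower central series $N_1=N$, $N_{i+1}=[N_i,N]$. All $N$-conjugates of an element $x\in N_k$ lie in the finite set $xN_{k+1}$. Hence $N_k\leq N_\fc\leq\Gamma_\fc$ by \eqref{eq:finite-index}, and $N_k$ is finitely generated because it is a subgroup of $N$.
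\end{proof}

\subsection{The granularity criterion}
The proof of Theorem \ref{thm:A} is now complete. It remains to show that the technical theorem from which Alekseev and Kyed derived (i) and (ii) also follows from Theorem \ref{thm:main}. Let $L\Lambda=\lambda(\Lambda)''$ be the von Neumann algebra of a group $\Lambda$, with its faithful trace $\tau(x)=\langle x\delta_e,\delta_e\rangle$.

\begin{defi}[{\cite[Definitions 3.1 and 3.2]{AK}}]
The \emph{torsion multiplier} $\theta(\Lambda)$ is the reciprocal of the least common multiple of the orders of the finite subgroups of $\Lambda$, or $0$ if these orders are unbounded. The \emph{central granularity} $\sigma(\Lambda)$ is the infimum of the traces of the non-zero central projections in $L\Lambda$.
\end{defi}

In \cite[Theorem 3.6]{AK} the following conclusion is obtained under stronger assumptions: $\Lambda$ is required to be normal, to satisfy the strong Atiyah conjecture, and to have $[\Gamma:\Lambda]^2\sigma(\Lambda)<\theta(\Lambda)$. The bound $\tau(p)\geq1/|\Lambda_\fc|$, which we prove directly along the way, is part of \cite[Proposition 3.3]{AK}.

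\begin{cor}\label{cor:granularity}
If $\Gamma$ has a subgroup $\Lambda$ of finite index with $\sigma(\Lambda)<\theta(\Lambda)$, then $\CC\Gamma$ is not $\Cstarred$-unique.
\end{cor}
\begin{proof}
By \eqref{eq:finite-index} and Theorem \ref{thm:main}, it is enough to show that $\Lambda_\fc$ has an element of infinite order. Suppose that it has none. Note that $\theta(\Lambda)>0$. By Lemma \ref{lem:fc}, every finite subset of $\Lambda_\fc$ generates a finite group, whose order is at most $1/\theta(\Lambda)$. Hence $|\Lambda_\fc|\leq1/\theta(\Lambda)$.

Let $p\in L\Lambda$ be a non-zero central projection and put $\eta=p\delta_e$, so that $\|\eta\|^2=\tau(p)>0$. The function $\eta(s)=\tau(\lambda(s)^*p)$ is square summable and invariant under conjugation, so it vanishes outside $\Lambda_\fc$. Moreover $|\eta(s)|=|\langle\eta,\lambda(s)\eta\rangle|\leq\tau(p)$ for all $s$, whence
\[
\tau(p)=\sum_{s\in\Lambda_\fc}|\eta(s)|^2\leq|\Lambda_\fc|\,\tau(p)^2.
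\]
It follows that $\sigma(\Lambda)\geq1/|\Lambda_\fc|\geq\theta(\Lambda)$, a contradiction.
\end{proof}

\end{document}
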